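\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjectureno}{Conjecture}
\newtheorem*{questionno}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tC}{\widetilde C}
\newcommand{\oX}{\overline X}
\newcommand{\oE}{\overline E}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Log Calabi--Yau pairs with moduli of general type]{Log Calabi--Yau pairs with maximal boundary and moduli of general type}
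\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Log Calabi--Yau pairs have smooth Kuranishi spaces, whether the underlying manifold is projective, K\"ahler or Moishezon. Hacking, Keel and Yu conjectured a global counterpart: smooth projective pairs with maximal boundary have unirational moduli.

We show that this statement is false for Moishezon manifolds in every dimension $n\ge3$, and false for locally trivial deformations of projective factorial threefolds with ordinary double points. For every odd $N\ge5$ we construct a pair with maximal boundary whose moduli are one-dimensional and dominate the modular curve $X_0(N)$. We also construct threefold pairs whose moduli dominate $\mathcal M_g$. The conjecture for smooth projective pairs is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and main results}
Let $X$ be a compact complex manifold and $E\in|-K_X|$ a simple normal crossing divisor. The logarithmic form of the \textit{Bogomolov--Tian--Todorov theorem} says that the locally trivial deformations of $(X,E)$ are unobstructed. It was proved for projective $X$ by L.~Katzarkov--M.~Kontsevich--T.~Pantev \cite{KKP08} and for K\"ahler $X$ by K.~Liu--S.~Rao--X.~Wan \cite{LRW19}. R.~Zhang \cite{Zha24} obtained the K\"ahler case with arbitrary rational weights in $[0,1]$ on the boundary. By D.~Iacono \cite[Corollary 4.5]{Iac17}, for a reduced anticanonical boundary it is enough that the logarithmic Hodge-to-de Rham spectral sequence degenerates, so Moishezon manifolds are covered as well.

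These results settle the local structure of the moduli space. Their motivation, mirror symmetry, also predicts its global structure. If $E$ has a zero-dimensional stratum, one says that the boundary is \textit{maximal}. The complex moduli of $(X,E)$ should then be the complexified K\"ahler moduli of a mirror, which are parametrized by an algebraic torus. P.~Hacking--S.~Keel--T.~Y.~Yu made this precise.

\begin{conjectureno}[{\cite[Conjecture 1.1]{HKY}}]
Consider the coarse moduli space of triples $(X,E,\Theta)$, where $X$ is smooth and projective, $E\in|-K_X|$ is a simple normal crossing divisor with a $0$-stratum, and $\Theta$ is an ample divisor containing no $0$-stratum. Each connected component of this space is unirational.
\end{conjectureno}

In dimension two, the moduli of pairs were described by M.~Gross--Hacking--Keel \cite{GHK15}. The conjecture was proved there, in a stronger form, by V.~Alexeev--H.~Arg\"uz--P.~Bousseau \cite{AAB}; see also \cite{Tra26}. Smooth Moishezon surfaces are projective, so dimension three is the first in which one can ask whether unirationality, like unobstructedness, survives without projectivity. We show that it does not.

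A \textit{maximal pair} is a pair $(X,E)$ consisting of a connected Moishezon manifold and a simple normal crossing anticanonical divisor with a $0$-stratum. A \textit{deformation} of $(X,E)$ over a connected pointed complex manifold $(B,b_0)$ is a proper holomorphic submersion with Moishezon fibres, equipped with a relative simple normal crossing divisor, whose fibre over $b_0$ is $(X,E)$. We write $Y_0(N)$ for the moduli curve of elliptic curves with a cyclic subgroup of order $N$, and $X_0(N)$ for its compactification.

\begin{bigthm}\label{A}
Let $n\ge3$ and let $N\ge5$ be odd. There is a maximal pair $(X,E)$ of dimension $n$, with $(\C^*)^n$ Zariski open in $X\setminus E$, that has the following properties.
\begin{enumerate}[\rm(a)]
\item The Kuranishi space of $(X,E)$ is smooth of dimension one.
\item Every deformation of $(X,E)$ over $B$ determines a holomorphic map
\[
\varpi:B\longrightarrow Y_0(N),
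\]
and $\varpi(b)$ depends only on the isomorphism class of the pair over $b$.
\item For the Kuranishi family, $\varpi$ is not constant.
\end{enumerate}
In particular, if $N\ge23$ is prime, every deformation of $(X,E)$ over a unirational or rationally connected variety is trivial near the base point.
\end{bigthm}

Thus the moduli of a maximal pair can be a curve of arbitrarily large genus. The same happens for projective varieties once the mildest singularities are allowed.

\begin{bigthm}\label{B}
Let $N\ge5$ be odd. There is a triple $(\oX,\oE,\Theta)$ such that
\begin{enumerate}[\rm(a)]
\item $\oX$ is a projective factorial threefold whose only singularities are $(N-3)/2$ ordinary double points;
\item $\oE\in|-K_{\oX}|$ is a simple normal crossing divisor in the smooth locus with a $0$-stratum, and $\Theta$ is ample and contains no $0$-stratum;
\item in the coarse moduli space for locally trivial families of such triples, some irreducible component through $(\oX,\oE,\Theta)$ dominates $X_0(N)$.
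\end{enumerate}
For prime $N\ge23$, this component is not unirational.
\end{bigthm}

Varieties of general type of large dimension also occur, already for threefolds.

\begin{bigthm}\label{C}
For every $g\ge2$ there is a three-dimensional maximal pair $(X,E)$ with the following property. If a smooth algebraic variety $B$ carries a deformation of $(X,E)$ whose Kodaira--Spencer map at $b_0$ is surjective, then $B$ admits a dominant rational map to $\mathcal M_g$. For $g\ge24$, no such $B$ is unirational.
\end{bigthm}

All three theorems come from one construction. Let $S$ be a smooth projective toric surface with toric boundary $D$. Call an irreducible curve $C\subset S$ \textit{admissible} if it has geometric genus $g\ge1$, its singularities are nodes lying outside $D$, and it meets $D$ transversally at smooth points of $D$.

\begin{bigthm}\label{D}
To an admissible curve $C\subset S$, with an ordering of the two branches at each node, one can attach a three-dimensional maximal pair $(X,E)$ such that
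\[
H^i\bigl(X,T_X(-\log E)\bigr)\simeq H^i\bigl(S,T_S(-\log(D+C))\bigr),\qquad i\ge1.
\]
The Kuranishi space of $(X,E)$ is smooth of dimension $g+C\cdot D-3$. Every small deformation of $(X,E)$ is attached to a nearby admissible curve with the same number of nodes.
\end{bigthm}

\begin{remark}
The ingredients of the construction are known.
\begin{enumerate}[(i)]
\item For smooth $C=\{f=0\}$, the threefold is the compactification of the conic bundle $uv=f$ familiar from mirror symmetry; see \cite{AAK16}.
\item Blowing up the two branches of a node one after the other is H.~Hironaka's way of producing non-projective threefolds \cite[Appendix B]{Har77}.
\item Nodal plane curves dominate $\mathcal M_g$ classically. For the lattice-theoretic invariants of Severi varieties on toric surfaces, see L.~Lang--I.~Tyomkin \cite{LT23}.
\end{enumerate}
What we add is that the pair $(X,E)$ forces the nodes to persist, and that the topology of $X\setminus E$ records a level structure.
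\end{remark}

\subsection{Idea of the proofs}
We blow up $C\times\{0\}$ in $S\times\PP^1$. The centre lies in the toric boundary, so the result is again log Calabi--Yau. If $C$ is smooth, it moves in a linear system and the moduli are unirational. If the branches at each node are blown up separately, a logarithmic vector field on the threefold must be tangent to both of them. The linear system is then replaced by a Severi variety. This gives Theorems \ref{D} and \ref{C}.

For Theorems \ref{A} and \ref{B}, take an elliptic curve with a point $p$ of order $N$ and remove $0,p,-p$. The units of the punctured curve map it onto a nodal curve in $(\C^*)^2$. For the resulting threefold, $H^3(X,\Z)$ has rank two and has index $N$ in its saturation inside $H^3(X\setminus E,\Z)$, with cyclic quotient. This is a topological statement, so the monodromy of \textit{every} deformation lies in $\Gamma_0(N)$.

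\subsection{Overview and outlook}
We neither prove nor disprove the conjecture as stated in \cite{HKY}. The manifolds in Theorems \ref{A} and \ref{C} are not projective, and Theorem \ref{B} concerns deformations that keep the double points.

The examples do limit how the conjecture can be proved. Our manifolds are rational, satisfy the $\partial\bar\partial$-lemma, and are obtained from a toric pair by blowing up inside its boundary. Their deformations as pairs are unobstructed. No argument that uses only these properties can give unirationality. Proposition \ref{level} also suggests a concrete test in the projective case.

\begin{questionno}
Let $(X,E)$ be a projective three-dimensional maximal pair with $b_3(X)=2$. Is the index of the image of $H^3(X,\Z)$ in its saturation inside $H^3(X\setminus E,\Z)/\mathrm{torsion}$ bounded by a universal constant?
\end{questionno}

\noindent\textbf{Notations and conventions.} We work over $\C$.
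\begin{itemize}
\item[--] Singular cohomology has coefficients in $\Z$ unless stated otherwise.
\item[--] For a normal crossing divisor $E$, the sheaf $T_X(-\log E)$ consists of the holomorphic vector fields tangent to every local branch of $E$.
\item[--] Moishezon manifolds satisfy the $\partial\bar\partial$-lemma and have a functorial Hodge decomposition \cite[Theorem 5.22]{DGMS75}.
\item[--] A quasi-projective variety is called rationally connected if its smooth compactifications are.
\end{itemize}

Section \ref{s2} constructs the map $\varpi$. Section \ref{s3} treats a single blow-up. Section \ref{s4} proves Theorem \ref{D} and computes the integral cohomology. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{s5}.

\section{Deformations of pairs and level structures}\label{s2}

Let $E$ be a simple normal crossing divisor on a compact complex manifold $X$. By Y.~Kawamata \cite[Theorem 1]{Kaw78}, the pair has a semi-universal locally trivial deformation. Its base $\Kur(X,E)$ has tangent space $H^1(X,T_X(-\log E))$ and is smooth if $H^2(X,T_X(-\log E))=0$.

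In the following definition and proposition, $E$ need not be anticanonical.

\begin{definition}
Let $E$ be a simple normal crossing divisor on a Moishezon manifold $X$, and put $\Lambda=H^3(X)/\mathrm{torsion}$. We say that $(X,E)$ \textit{has level $N$} if
\begin{enumerate}[(a)]
\item $\Lambda$ has rank two and Hodge types $(2,1)$ and $(1,2)$;
\item $\Lambda$ injects into $H^3(X\setminus E)/\mathrm{torsion}$, and its saturation $\Lambda'$ there satisfies $\Lambda'/\Lambda\simeq\Z/N$.
\end{enumerate}
\end{definition}

In that case
\[
J(X):=H^3(X,\C)/(F^2+\Lambda)
\]
is an elliptic curve, and $\Lambda'/\Lambda\subset J(X)$ is a cyclic subgroup of order $N$.

\begin{proposition}\label{level}
Suppose that $(X,E)$ has level $N$. Then every fibre $(X_b,E_b)$ of a deformation over $B$ has level $N$, and
\[
\varpi(b):=\bigl(J(X_b),\Lambda'_b/\Lambda_b\bigr)
\]
defines a holomorphic map $B\to Y_0(N)$. Its value depends only on the isomorphism class of $(X_b,E_b)$. If $B$ is an algebraic variety, then $\varpi$ is algebraic.
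\end{proposition}

\begin{proof}
By Ehresmann's theorem for pairs, the family $(X_b,E_b)$ is topologically locally trivial. Hence $\Lambda_b\subset\Lambda'_b$ are local systems, and (b) holds for all $b$.

The Hodge numbers are upper semicontinuous and satisfy $\sum_{p+q=k}h^{p,q}=b_k$ on every fibre. They are therefore constant, which gives (a). Since the Fr\"olicher spectral sequence degenerates on all fibres, $F^2$ is a holomorphic subbundle of the flat bundle $H^3(X_b,\C)$ \cite{Gri68}.

So the $J(X_b)$ form a holomorphic family of elliptic curves with a locally constant cyclic subgroup of order $N$, and $\varpi$ is its classifying map. All the data are preserved by isomorphisms of pairs. The last assertion is Borel's theorem \cite{Bor72}: a locally liftable holomorphic map from a smooth variety to an arithmetic quotient of a bounded symmetric domain is algebraic.
\end{proof}

\section{Warm-up: a smooth centre}\label{s3}

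Let $Y$ be a complex threefold, $G$ a simple normal crossing divisor on it, $H$ a component of $G$, and $Z\subset H$ a smooth closed curve. Assume that near each point of $Z$ there are coordinates $(a,s,y)$ with
\[
H=\{s=0\},\qquad Z=\{a=s=0\},\qquad G=\{s=0\}\ \text{ or }\ \{sy=0\}.
\]
Let $\mu:Y'\to Y$ be the blow-up of $Z$, with exceptional divisor $F$. Primes denote strict transforms.

\begin{lemma}\label{oneblowup}
\begin{enumerate}[\rm(a)]
\item The divisor $G'$ has simple normal crossings, $H'\to H$ is an isomorphism, and $K_{Y'}+G'=\mu^*(K_Y+G)$.
\item We have $R^i\mu_*T_{Y'}(-\log G')=0$ for $i>0$, and there is an exact sequence
\[
0\to\mu_*T_{Y'}(-\log G')\to T_Y(-\log G)\to N_{Z/H}\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The standard charts show that $G'+F$ has simple normal crossings. The map $H'\to H$ blows up a Cartier divisor. Finally $K_{Y'}=\mu^*K_Y+F$ and $G'=\mu^*G-F$. This proves (a).

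A vector field on $Y'$ descends to $Y$ by Hartogs' theorem. A vector field on $Y$ lifts to $Y'$ exactly when it is tangent to $Z$. For a field tangent to $H$, this means that its image in $N_{Z/H}$ vanishes. Since $\partial_a$ generates $N_{Z/H}$, we obtain the exact sequence.

The vanishing is local on $Y$. In the sequence
\[
0\to T_{Y'}(-\log(G'+F))\to T_{Y'}(-\log G')\to\OO_F(F)\to0,
\]
the last sheaf has degree $-1$ on the fibres of $F\to Z$, so all its direct images vanish. It therefore suffices to treat the first sheaf. Put $L=\{a=0\}$ and consider
\[
0\to T_{Y'}(-\log(G'+F+L'))\to T_{Y'}(-\log(G'+F))\to\OO_{L'}(L')\to0 .
\]
The centre $Z$ is a stratum of $G+L$. Hence the first term equals $\mu^*T_Y(-\log(G+L))$ and has no higher direct images. Neither has the last term, because $L'\to L$ is an isomorphism.
\end{proof}

\section{General case: a nodal centre}\label{s4}

Throughout this section, $C\subset S$ is an admissible curve with $\delta$ nodes, and $\nu:\tC\to S$ is the map from its normalization. Let $T=S\setminus D$ be the torus and $M=H^1(T)$ its character lattice. Put $\tC^\circ=\nu^{-1}(T)$. The map $\nu$ is an immersion, with normal bundle
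\begin{equation}\label{normal}
N_\nu=\nu^*T_S/T_{\tC}\simeq K_{\tC}(\nu^*D).
\end{equation}
Since $T$ is affine, $C\cdot D>0$. Therefore
\begin{equation}\label{RR}
H^1(\tC,N_\nu)=0,\qquad h^0(\tC,N_\nu)=g-1+C\cdot D.
\end{equation}

\subsection{The construction}\label{construction}
Let $P=S\times\PP^1$, let $s$ be the affine coordinate on $\PP^1$, and let
\[
G=D\times\PP^1+S\times\{0\}+S\times\{\infty\}
\]
be the toric boundary. We identify $S$ with $H=S\times\{0\}$, and so regard $C$ as a curve in $P$.

Define $\mu:X\to P$ as follows. Away from the nodes, $\mu$ is the blow-up of $C$. Near a node choose analytic coordinates $(a,b)$ on $S$ in which the ordered branches are
\[
Z_1=\{a=s=0\},\qquad Z_2=\{b=s=0\}.
\]
There we blow up $Z_1$ and then the strict transform of $Z_2$. The two descriptions agree away from the node, so they glue to a compact complex manifold $X$. It is a modification of $P$, hence Moishezon.

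Let $E$ be the strict transform of $G$ and $U=X\setminus E$. By Lemma \ref{oneblowup}(a), $E$ has simple normal crossings and $K_X+E=\mu^*(K_P+G)\sim0$. The centre avoids the $0$-strata of $G$, so $(X,E)$ is a maximal pair. Moreover $U$ contains $\mu^{-1}(P\setminus G)\simeq(\C^*)^3$.

Let $\oX$ be the ordinary blow-up of $P$ along $C$, and $\oE\subset\oX$ the strict transform of $G$.

\begin{lemma}\label{nodal}
The threefold $\oX$ is projective and factorial. Its singularities are $\delta$ ordinary double points, none of them on $\oE$, and $X$ is a small resolution of $\oX$. If $\delta>0$, then $X$ is not projective.
\end{lemma}

\begin{proof}
Near a node the ideal of $C$ is $(s,ab)$. The chart $s=abv'$ of $\oX$ is smooth. The chart $ab=sv$ has one ordinary double point and does not meet $\oE$.

On the two charts $a=sa'$ and $s=as'$ of the blow-up of $Z_1$, the ideal becomes $(s)$ and $a\cdot(s',b)$. Here $(s',b)$ is the ideal of the strict transform of $Z_2$. So the ideal of $C$ is invertible on $X$, and $\mu$ factors through $\oX$. The map $X\to\oX$ is an isomorphism outside the fibres over the nodes, which are curves. It is therefore a small resolution.

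The exceptional divisor of $\oX\to P$ is a $\PP^1$-bundle over the irreducible curve $C$, hence a prime Cartier divisor. Together with $\operatorname{Pic}(P)$ it generates the class group of $\oX$, so $\oX$ is factorial. It follows that every divisor on $X$ has degree zero on the exceptional curves of $X\to\oX$. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
Let $\pi:X\to S$ be the composite of $\mu$ and the projection.

\begin{proposition}\label{push}
We have $R^i\pi_*T_X(-\log E)=0$ for $i>0$, and
\[
\pi_*T_X(-\log E)=T_S(-\log(D+C))\oplus\OO_S\cdot s\partial_s .
\]
\end{proposition}

\begin{proof}
We first show that $R^i\mu_*T_X(-\log E)=0$ for $i>0$ and that
\begin{equation}\label{seqP}
0\to\mu_*T_X(-\log E)\to T_P(-\log G)\to\nu_*N_\nu\to0
\end{equation}
is exact. Away from the nodes this is Lemma \ref{oneblowup}.

Near a node write $\mu=\mu_1\circ\mu_2$, and let $\mathcal T_1$ be the logarithmic tangent sheaf of the first blow-up. By Lemma \ref{oneblowup}, $\mathcal T_1$ has no higher direct images under $\mu_1$, and $\mu_{1*}\mathcal T_1$ consists of the fields tangent to $H$ and $Z_1$. Apply the lemma to $\mu_2$ and push forward by $\mu_1$. The strict transform of $(H,Z_2)$ is isomorphic to $(H,Z_2)$. So $R^i\mu_*T_X(-\log E)=0$ for $i\ge2$, and there is an exact sequence
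\[
0\to\mu_*T_X(-\log E)\to\mu_{1*}\mathcal T_1\to N_{Z_2/H}\to R^1\mu_*T_X(-\log E)\to0 .
\]
The field $\partial_b$ is tangent to $H$ and $Z_1$ and generates $N_{Z_2/H}$. Hence $R^1\mu_*T_X(-\log E)=0$. Since $\nu_*N_\nu=N_{Z_1/H}\oplus N_{Z_2/H}$ near the node, \eqref{seqP} follows.

Now $T_P(-\log G)$ is the direct sum of the pull-back of $T_S(-\log D)$ and $\OO_P\cdot s\partial_s$. The second summand maps to zero in $\nu_*N_\nu$. On $S$ we have the exact sequence
\begin{equation}\label{seqS}
0\to T_S(-\log(D+C))\to T_S(-\log D)\to\nu_*N_\nu\to0 .
\end{equation}
Pushing \eqref{seqP} forward to $S$ and comparing with \eqref{seqS} gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Since $H^i(S,\OO_S)=0$ for $i\ge1$, the isomorphisms follow from Proposition \ref{push}.

We have $T_S(-\log D)=\operatorname{Lie}(T)\otimes\OO_S$. A non-zero element of $\operatorname{Lie}(T)$ tangent to $C$ would induce a non-zero vector field on $\tC$ vanishing at $\nu^{-1}(D)$. This is impossible because $g\ge1$. Thus \eqref{seqS} and \eqref{RR} give $H^2(S,T_S(-\log(D+C)))=0$ and an exact sequence
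\begin{equation}\label{KS}
0\to\operatorname{Lie}(T)\to H^0(\tC,N_\nu)\to H^1\bigl(S,T_S(-\log(D+C))\bigr)\to0 .
\end{equation}
So $\Kur(X,E)$ is smooth of dimension $g+C\cdot D-3$.

Because $H^1(\tC,N_\nu)=0$, Horikawa's theorem \cite{Hor73} provides a complete deformation of the map $\nu$, with varying source and fixed target. Its base is a smooth germ $(V,0)$ with $T_0V=H^0(\tC,N_\nu)$. The images are admissible curves with $\delta$ nodes, whose branches vary holomorphically. Performing the construction of \S\ref{construction} over $V$ gives a deformation $(\mathcal X,\mathcal E)\to V$ of $(X,E)$.

We compute its Kodaira--Spencer map. Let $\xi$ be a vector field on $V$. Cover $S$ by small open sets $S_i$. On $S_i\times V$ choose a lift $\xi_i$ of $\xi$ tangent to $D\times V$ and to each branch of the family of curves. The restriction of the cocycle $\xi_i-\xi_j$ to $S$ represents, up to sign, the image of $\xi(0)$ under \eqref{KS}. The fields $\xi_i$, extended trivially in the $\PP^1$ direction, are tangent to all centres of the blow-ups. They therefore lift to fields on $\mathcal X$ tangent to $\mathcal E$. Hence the same cocycle represents the Kodaira--Spencer class of $(\mathcal X,\mathcal E)$.

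By \eqref{KS}, the Kodaira--Spencer map is surjective. So $V\to\Kur(X,E)$ is a submersion, and every fibre of the Kuranishi family occurs over $V$.
\end{proof}

In particular, the fibres of the Kuranishi family are Moishezon, so it is a deformation in the sense of the introduction.

\subsection{Integral cohomology}
Let $F\subset X$ be the exceptional divisor of $\mu$ and $\widetilde F$ its normalization. Over a neighbourhood of a node, $F$ has two smooth components $F_1,F_2$, lying over $Z_1,Z_2$. Thus $\widetilde F$ is smooth, and we have maps $\rho:\widetilde F\to\tC$ and $h:\widetilde F\to X$. Put $\gamma=h_*\rho^*$, where $h_*$ is the Gysin map.

\begin{lemma}\label{blowupformula}
For every open set $W\subset P$, the map
\[
(\mu^*,\gamma):H^i(W)\oplus H^{i-2}(\nu^{-1}W)\longrightarrow H^i(\mu^{-1}W)
\]
is an isomorphism, compatible with restriction.
\end{lemma}

\begin{proof}
The map is induced by a morphism $\Z_P\oplus\nu_*\Z_{\tC}[-2]\to R\mu_*\Z_X$. By proper base change it suffices to check the fibres. Over a smooth point of $C$, the fibre is a line on which $F$ has degree $-1$.

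Over a node, the fibre is a chain of two rational curves $\ell_1,\ell_2$, created by the first and second blow-up respectively. The second centre meets the first exceptional divisor transversally at one point of its fibre over the node. Hence
\[
F_1\cdot\ell_1=-1,\quad F_1\cdot\ell_2=0,\quad F_2\cdot\ell_1=1,\quad F_2\cdot\ell_2=-1 .
\]
This matrix is unimodular, so $F_1$ and $F_2$ give a basis of $H^2(\ell_1\cup\ell_2)$.
\end{proof}

\begin{proposition}\label{cohomology}
\begin{enumerate}[\rm(a)]
\item The map $\gamma:H^1(\tC)(-1)\to H^3(X)$ is an isomorphism of Hodge structures, and $\gamma(\alpha)\cdot\gamma(\beta)=-\alpha\cdot\beta$.
\item There is an exact sequence
\[
0\to H^1(\tC^\circ)/\nu^*M\xrightarrow{\ \gamma\ }H^3(U)\to\Z .
\]
Under these identifications, the restriction $H^3(X)\to H^3(U)$ is induced by the restriction $H^1(\tC)\to H^1(\tC^\circ)$.
\end{enumerate}
\end{proposition}

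\begin{proof}
(a) Apply Lemma \ref{blowupformula} to $W=P$, noting that $H^3(P)=0$. Pull-back and Gysin maps respect Hodge decompositions. The class $\gamma(\alpha)$ is Poincar\'e dual to the union of the fibres of $\rho$ over a $1$-cycle dual to $\alpha$, and this cycle can be chosen to avoid the nodes. The intersection formula is therefore the same as for the blow-up of a smooth curve \cite[\S3]{CG72}.

(b) Take $W=T\times\{s\ne\infty\}$ and $X^\circ=\mu^{-1}W$. Then $U=X^\circ\setminus H^\circ$, where $H^\circ\simeq T$ is the strict transform of $T\times\{0\}$. The Gysin sequence of this smooth divisor reads
\[
M=H^1(H^\circ)\to H^3(X^\circ)\to H^3(U)\to H^2(H^\circ)=\Z .
\]
Since $H^3(W)=0$, Lemma \ref{blowupformula} gives $H^3(X^\circ)=\gamma H^1(\tC^\circ)$.

On $X^\circ$ we have $\divi(s)=H^\circ+F$, so $[H^\circ]=-h_*1$. A class $m\in M$ is the restriction to $H^\circ$ of $\pi^*m$. By the projection formula, its image in $H^3(X^\circ)$ is
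\[
\pi^*m\cup[H^\circ]=-h_*h^*\pi^*m=-\gamma(\nu^*m).
\]
This gives the exact sequence. The last assertion is the compatibility in Lemma \ref{blowupformula}.
\end{proof}

\section{Applications}\label{s5}

\subsection{Nodal elliptic curves with three punctures}
Fix an odd integer $N\ge5$. Let $A$ be an elliptic curve, $\iota$ the involution $e\mapsto-e$, and $p\in A$ a point of exact order $N$. Put $A^\circ=A\setminus\{0,p,-p\}$. Choose rational functions $z,w$ with
\[
\divi z=(p)+(-p)-2(0),\qquad \divi w=N(p)-N(0).
\]
By Abel's theorem, the divisor $i(p)+j(-p)-(i+j)(0)$ is principal if and only if $i\equiv j\pmod N$. Consequently:
\begin{equation}\label{units}
\text{every unit on $A^\circ$ is a constant times a monomial in $z$ and $w$.}
\end{equation}

The orders of $(z,w)$ at $p,-p,0$ are $(1,N)$, $(1,0)$ and $(-2,-N)$. Since $N$ is odd, these are three distinct primitive vectors. Let $S$ be a smooth projective toric surface whose fan contains the rays that they span. Then $(z,w):A^\circ\to T$ extends to a map $\nu:A\to S$.

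\begin{lemma}\label{elliptic}
For all $A$ outside a finite set of isomorphism classes, $C=\nu(A)$ is admissible, with normalization $A$. It has $(N-3)/2$ nodes, and $C\cdot D=3$.
\end{lemma}

\begin{proof}
The three punctures map to interior points of three different toric divisors, with intersection multiplicity one. So it remains to study $\nu$ on $A^\circ$.

Consider $\phi=w/\iota^*w$. It has divisor $N(p)-N(-p)$ and satisfies $\iota^*\phi=1/\phi$. The form $d\phi/\phi$ has simple poles at $\pm p$ and no other poles. By Abel's theorem its two zeros are of the form $q,-q$. Hence the critical values of $\phi$ are $0$, $\infty$, $\phi(q)$ and $\phi(q)^{-1}$. If $1$ is a critical value, then $\phi$ is branched only over $\{0,1,\infty\}$. There are finitely many such covers of degree $N$. Excluding finitely many $A$, we may assume that
\begin{equation}\label{regular}
\text{$1$ is not a critical value of $\phi$.}
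\end{equation}

The function $z$ is the quotient map by $\iota$. Thus $dz$ vanishes on $A^\circ$ only at the three points $e$ of order two. At such a point $\phi(e)=1$ and $d\phi/\phi=2\,dw/w$. So $dw\neq0$ at $e$ by \eqref{regular}, and $\nu$ is an immersion.

Two distinct points of $A^\circ$ have the same image exactly when they are $e$ and $-e$ with $\phi(e)=1$. In particular $\nu$ is birational onto its image. Near such a point $e$, the function $z$ is a coordinate, and the two branches of $C$ are the graphs of $w$ and $\iota^*w$. Their difference $(\phi-1)\,\iota^*w$ has a simple zero by \eqref{regular}. The singularity is therefore a node.

Finally, $\phi(0)=(-1)^N=-1$. So $\phi^{-1}(1)$ consists of $N$ points of $A^\circ$, three of which have order two. The others form $(N-3)/2$ pairs.
\end{proof}

\begin{proposition}\label{haslevel}
The pair $(X,E)$ attached to a curve as in Lemma \ref{elliptic} has level $N$, and $J(X)\simeq A$.
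\end{proposition}

\begin{proof}
By Proposition \ref{cohomology}(a), $H^3(X)\simeq H^1(A)(-1)$. This gives the condition on Hodge types and $J(X)\simeq A$.

Put $\Lambda'=H^1(A^\circ)/\nu^*M$. Let $R$ be the group of divisors of degree zero supported on $\{0,p,-p\}$. Taking residues gives an exact sequence
\[
0\to H^1(A)\to H^1(A^\circ)\to R\to0 .
\]
The composite $M\to R$ sends a monomial to its divisor. It is injective, and its image is the subgroup of principal divisors, with cokernel $\Z/N$. We obtain
\[
0\to H^1(A)\to\Lambda'\to\Z/N\to0 .
\]

We claim that $\Lambda'$ is torsion-free. Suppose $k\alpha=\nu^*m$, with $k\ge1$ and $\alpha\in H^1(A^\circ)$. Then the winding number of the monomial $\chi^m(z,w)$ along every loop in $A^\circ$ is divisible by $k$. So this monomial has a holomorphic $k$-th root on $A^\circ$. The root is meromorphic at the punctures. By \eqref{units} it is a constant multiple of some $\chi^{m'}$. Hence $k\alpha=k\,\nu^*m'$, and $\alpha=\nu^*m'$ because $H^1(A^\circ)$ is torsion-free. This proves the claim.

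By Proposition \ref{cohomology}(b), $\Lambda'$ is a subgroup of $H^3(U)$ with torsion-free quotient. Thus $H^3(U)$ is torsion-free and $\Lambda'$ is the saturation of $H^3(X)$ in it.
\end{proof}

\subsection{Modular curves as moduli}

\begin{proof}[Proof of Theorem \ref{A}]
First let $n=3$, and take the pair of Proposition \ref{haslevel}. Here $g=1$ and $C\cdot D=3$, so (a) follows from Theorem \ref{D}. Part (b) is Proposition \ref{level}.

For (c), let $(A,p)$ vary over a small disc with non-constant $j$-invariant. The functions $z,w$ can be chosen to vary holomorphically, and the construction gives a deformation of $(X,E)$. On it, $j\circ\varpi=j(A)$ is not constant. This deformation is pulled back from the Kuranishi family, which proves (c).

For $n>3$, take the product with $(\PP^1,0+\infty)^{n-3}$. This adds trivial summands to the logarithmic tangent sheaf. Since $H^i(X,\OO_X)=0$ for $i>0$, the groups $H^1$ and $H^2$ of that sheaf do not change. Since $H^1(X)=0$, the group $H^3$ of the compact manifold does not change either. Moreover $H^3(U)$ is a direct summand of $H^3(U\times(\C^*)^{n-3})$. So the product has level $N$, and (a)--(c) hold for it.

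Finally let $N\ge23$ be prime, so that $X_0(N)$ has genus at least two. If $B$ is rationally connected, in particular if it is unirational, the algebraic map $\varpi:B\to Y_0(N)$ is constant. Near $b_0$ it factors as
\[
(B,b_0)\longrightarrow\Kur(X,E)\longrightarrow Y_0(N).
\]
By (a) and (c), the second map has discrete fibres. So the first is constant, and the deformation is trivial near $b_0$.
\end{proof}

\subsection{Projective threefolds with double points}

\begin{proof}[Proof of Theorem \ref{B}]
Take $C$ as in Lemma \ref{elliptic} and $(\oX,\oE)$ as in Lemma \ref{nodal}. Varying $(A,p)$ over a disc $\Delta$ as above gives a locally trivial projective family of such pairs. Choose a relatively ample effective divisor whose central fibre $\Theta$ contains no $0$-stratum, and shrink $\Delta$. Then (a) and (b) hold. Let $Q$ be an irreducible component of the coarse moduli space containing the image of $\Delta$.

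Let $\widehat X$ be the blow-up of $\oX$ at its double points, and $\widehat E$ the preimage of $\oE$. Then $\widehat X$ is also the blow-up of $X$ along the exceptional curves of $X\to\oX$. These are smooth rational curves contained in $U$. Therefore
\[
H^3(\widehat X)=H^3(X),\qquad H^3(\widehat X\setminus\widehat E)=H^3(U).
\]
So $(\widehat X,\widehat E)$ has level $N$, and $J(\widehat X)\simeq A$.

The triples define stable pairs $(\oX,\oE+\epsilon\Theta)$, so their moduli stack is Deligne--Mumford. Hence there is a proper surjection $B\to Q$, with $B$ smooth and irreducible, induced by a locally trivial family of triples. Blowing up the double points in this family gives a deformation of $(\widehat X,\widehat E)$ over $B$.

Proposition \ref{level} now yields an algebraic map $\varpi:B\to Y_0(N)$, constant on the fibres of $B\to Q$. It is not constant, because $Q$ contains the image of $\Delta$. It therefore descends to a dominant rational map $Q\dashrightarrow X_0(N)$. For prime $N\ge23$, the target has genus at least two, so $Q$ is not unirational.
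\end{proof}

\subsection{The moduli space of curves}

\begin{proof}[Proof of Theorem \ref{C}]
Embed a curve $\tC$ of genus $g$ by a non-special line bundle of large degree, and project it generically to $S=\PP^2$. Let $D$ be a general triangle. The image $C$ is admissible; let $(X,E)$ be a pair attached to it.

The Euler sequence gives $H^1(\tC,\nu^*T_{\PP^2})=0$. By \eqref{normal}, the map $H^0(\tC,N_\nu)\to H^1(\tC,T_{\tC})$ is then surjective. So the normalizations of the curves in the family $V$ from the proof of Theorem \ref{D} fill an open subset of $\mathcal M_g$.

Consider any deformation of $(X,E)$ over a smooth variety $B$. As in the proof of Proposition \ref{level}, the groups $H^3(X_b)$ carry holomorphically varying Hodge structures of types $(2,1)$ and $(1,2)$. The subspace $H^{2,1}(X_b)$ is isotropic for the cup product. The associated Hermitian form on it is therefore non-degenerate, and its signature is constant. By Proposition \ref{cohomology}(a), it is definite at $b_0$, hence everywhere. We obtain a period map $B\to\mathcal A_g$, which is algebraic by \cite{Bor72}.

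Let $\mathcal J_g\subset\mathcal A_g$ be the closure of the locus of Jacobians. By Theorem \ref{D} and Proposition \ref{cohomology}(a), a neighbourhood of $b_0$ maps into $\mathcal J_g$. Since $B$ is irreducible, all of $B$ maps into $\mathcal J_g$.

If the Kodaira--Spencer map at $b_0$ is surjective, then $B\to\Kur(X,E)$ is a submersion near $b_0$. By the second paragraph, $B$ dominates $\mathcal J_g$, which is birational to $\mathcal M_g$ by the Torelli theorem. For $g\ge24$, $\mathcal M_g$ is of general type \cite{HM82,EH87}, so $B$ is not unirational.
\end{proof}

\end{document}
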